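# A minimax proof of Pisier's interpolation theorem for spaces of operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisier described the complex interpolation spaces between spaces of operators on $\ell_p^n$ in terms of vector-valued extensions. For example, the norm of $T$ between the regular and the bounded operators on $\ell_2^n$ is the supremum of $\|T\otimes \mathrm{id}_X\|$ over all $\theta$-Hilbertian spaces $X$. We prove the general form of his theorem, with variable exponents and variable classes of spaces, by one application of Ky Fan's minimax lemma. The proof uses no dual norms and no factorizations. We also give a direct proof of his answer to a question of V. Lafforgue, with a stronger conclusion.

## 1. The theorem, its history, and what is new

All spaces are complex, and $m$ is normalized Lebesgue measure on the unit circle $\mathbb T$. We write $T_X=T\otimes\mathrm{id}_X$.

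A *family* on a finite-dimensional space $V$ is a collection of norms $N=(N_z)_{z\in\mathbb T}$, measurable in $z$, such that
$$k(z)^{-1}|v|\le N_z(v)\le k(z)|v|,\qquad \log k\in L_1(m),$$
where $|\cdot|$ is a fixed norm. The family is *bounded* if $k$ can be taken constant. Following [3], its interpolated norm at the origin is
$$N_0(v)=\inf\Big\{\operatorname*{ess\,sup}_{z\in\mathbb T}N_z(f(z)) : f\in\mathcal S(V),\ f(0)=v\Big\}.$$
Here $\mathcal S(V)$ consists of the analytic $V$-valued functions on the disc whose coordinates lie in the Smirnov class. That class is an algebra containing $H^2$ and all outer functions. Its nonzero members satisfy $\log|f|\in L_1(m)$, and its members with bounded boundary values lie in $H^\infty$ [4].

If the boundary space is $A_1$ on a set of measure $\theta$ and $A_0$ elsewhere, then $N_0$ is the norm of Calderón's space $(A_0,A_1)_\theta$ [3, Cor. 5.1].

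Fix $n$ and a measurable function $p:\mathbb T\to[1,\infty]$. For each $z\in\mathbb T$, let $\mathcal B(z)$ be a nonempty closed subset of the Banach–Mazur compactum of $n$-dimensional spaces. Assume:

* **(H1)** $\mathcal B(z)$ contains every $n$-dimensional subspace of a finite $\ell_{p(z)}$-sum of its members.
* **(H2)** For each $n$-dimensional $Y$, the distance from $Y$ to $\mathcal B(z)$ is measurable in $z$.

On the space $M_n$ of $n\times n$ matrices, put
$$\beta_z(T)=\sup_{X\in\mathcal B(z)}\|T_X\|_{B(\ell^n_{p(z)}(X))}\qquad(z\in\mathbb T).$$
We will see that $\beta$ is a bounded family, so it has an interpolated norm $\beta_0$. Define $p(0)$ by $1/p(0)=\int dm/p$. Let $\mathcal B(0)$ consist of the spaces $(\mathbb C^n,N_0)$, where $N$ is a family with $(\mathbb C^n,N_z)\in\mathcal B(z)$ almost everywhere.

**Theorem 1 (Pisier).** *For every $T\in M_n$,*
$$\beta_0(T)=\sup_{X\in\mathcal B(0)}\|T_X\|_{B(\ell^n_{p(0)}(X))}.$$

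A Möbius transformation gives the same statement at any other point of the disc. This is the main theorem of Pisier's memoir [10, Theorem 11.1], whose $SQ(p)$-classes are closed and satisfy (H1). He also assumes stability under quotients, which we do not need.

**The known proof.** The couple $(B(\ell_1^n),B(\ell_\infty^n))$ was treated in [9]. The only proof of Theorem 1 that I know is the one in [10]. It is given in full for regular and bounded operators on $\ell_2^n$ (Theorem 6.4 there) and sketched in general. It has four stages.

1. Pass to the dual of $\beta_0$ by the duality theorem for complex interpolation.
2. Factor the elements of the boundary dual balls into two diagonal matrices and an operator $\ell_1^n\to\ell_\infty^n$.
3. Select these factors measurably and make them analytic.
4. Prove an interpolation lemma for factorization norms. This takes a second measurable factorization and a determinant estimate showing that the resulting norms form a family.

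**What is new.** The proof in §3 removes all four stages. We write $\beta_z$ as a supremum of norms that treat the rows of a matrix separately. Each of these norms is an $\ell_p$-sum, so it can be interpolated row by row. The minimax lemma then shows that interpolation commutes with the supremum. Every family we construct is bounded.

Section 4 deduces the statements about regular operators. Section 5 proves, independently of Theorem 1, the difficult direction of Pisier's answer to Lafforgue's question. It shows in addition that quotients of classical interpolation spaces suffice there.

**Credit.** The convexity obtained by adding $p$-th powers of norms underlies Hernandez's bipolar theorem [6] and de la Salle's treatment of it [11]. Ky Fan's lemma [5] is familiar from proofs of Pietsch's domination theorem [8].

## 2. Three standard facts

Facts A and B are basic properties of interpolation and are also used in [10]. We include all three proofs.

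**Fact A.** *If $N$ is a family on $V$ and $f\in\mathcal S(V)$, then*
$$N_0(f(0))\le\exp\int\log N_z(f(z))\,dm\le\int N_z(f(z))\,dm .$$

*Proof.* Assume $f\ne0$, and let $w$ be an outer function with $|w(z)|=N_z(f(z))$ on $\mathbb T$. Use $w(0)f/w$ in the definition of $N_0$. The second inequality is Jensen's. ∎

**Fact B.** *Let $N^1,\dots,N^r$ be families, and let $L_z(v_1,\dots,v_r)=\|(N^i_z(v_i))_i\|_{p(z)}$. Then $L_0(v_1,\dots,v_r)=\|(N^i_0(v_i))_i\|_{p(0)}$.*

*Proof.* Put $q=p(0)$. If $q=\infty$, then $p=\infty$ a.e. and the assertion is immediate. Otherwise $d\nu=(q/p)\,dm$ is a probability measure carried by $\{p<\infty\}$.

Let $f=(f_i)$ be a Smirnov function with $L_z(f(z))\le1$ a.e., and put $a_i(z)=N^i_z(f_i(z))\le1$. Fact A and Jensen's inequality give
$$N_0^i(f_i(0))^q\le\exp\int q\log a_i\,dm\le\exp\int\log(a_i^{p})\,d\nu\le\int a_i^{p}\,d\nu .$$
The sum of the right sides over $i$ is at most $1$.

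Conversely, suppose that $N^i_0(v_i)<b_i$ and $\sum b_i^q\le1$. Choose Smirnov functions $g_i$ with $g_i(0)=v_i/b_i$ and $N^i_z(g_i(z))\le1$ a.e. Let $w_i$ be outer with $|w_i(z)|=b_i^{q/p(z)}$ and $w_i(0)=b_i$. Then $(w_ig_i)_i$ shows that $L_0(v)\le1$. ∎

**Fact C (Ky Fan).** *Let $\Phi$ be a set of real, convex, lower semicontinuous functions on a nonempty compact convex set $K$. Suppose that each convex combination of members of $\Phi$ is at most $c$ at some point of $K$. Then there is one point of $K$ at which all members of $\Phi$ are at most $c$.*

*Proof.* By compactness it suffices, given $\phi_1,\dots,\phi_r\in\Phi$ and $c'>c$, to find a point where all $\phi_i<c'$. If there is none, the convex set
$$\{u\in\mathbb R^r:\text{ there is }x\in K\text{ with }u_i\ge\phi_i(x)\text{ for all }i\}$$
misses $(-\infty,c')^r$. Separating these two sets gives a probability vector $\lambda$ with $\sum\lambda_i\phi_i\ge c'$ on $K$, a contradiction. ∎

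## 3. Proof of Theorem 1

### Test families

Let $N$ be a family on $\mathbb C^n$. For a matrix $A$ with rows $A_1,\dots,A_n$, write
$$N_z[A]=\big\|\big(N_z(A_1),\dots,N_z(A_n)\big)\big\|_{p(z)}\qquad(z\in\mathbb T\text{ or }z=0).$$
Fact B says that the norms $N_z[\cdot]$ on $M_n$ interpolate to $N_0[\cdot]$.

If $x=(x_1,\dots,x_n)$ is a basis of a space $X$ and $N_z(c)=\|\sum c_jx_j\|_X$, then, in $\ell^n_{p(z)}(X)$,
$$N_z[A]=\|A_Xx\|,\qquad N_z[I]=\|x\|. \tag{1}$$

Call $N$ a *test family* if it is bounded and, for all $z\in\mathbb T$,
$$(\mathbb C^n,N_z)\in\mathcal B(z),\qquad N_z[I]=1 .$$

**Lemma 2.**

(a) *Given test families $N^1,\dots,N^r$ and a probability vector $\lambda$, there is a test family $N$ with $N_z[A]\ge\sum_l\lambda_lN^l_z[A]$ for all $z\in\mathbb T$ and $A\in M_n$.*

(b) *There is a sequence of test families $N^1,N^2,\dots$ with $\beta_z(A)=\sup_lN^l_z[A]$ for all $z\in\mathbb T$ and $A\in M_n$.*

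*Proof.* (a) Discard zero weights and take the power mean
$$N_z=\Big(\sum_l\lambda_l(N^l_z)^{p(z)}\Big)^{1/p(z)},$$
read as a maximum when $p(z)=\infty$. This family is bounded, and its spaces belong to $\mathcal B(z)$ by (H1). The number $N_z[A]$ is the same power mean of the numbers $N_z^l[A]$. It therefore equals $1$ when $A=I$, and it always dominates their weighted arithmetic mean.

(b) Choose bounded families $P^1,P^2,\dots$ such that, for each $z$, the spaces $(\mathbb C^n,P^k_z)$ form a dense subset of $\mathcal B(z)$. If $\mathcal B(\cdot)$ takes finitely many values, as it does for a couple, this is just separability.

In general, Castaing's theorem [2, Ch. III] says that nonempty closed subsets of a compact metric space that satisfy (H2) admit a pointwise dense sequence of measurable selections. To lift these selections to norms, consider the compact metric space of norms on $\mathbb C^n$ lying between $|\cdot|_\infty$ and $|\cdot|_1$. By Auerbach's lemma it maps continuously onto the Banach–Mazur compactum. A continuous surjection between compact metric spaces has a Borel section [12, Ch. 5], and composing with it gives the $P^k$.

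Now take the countably many families $c\mapsto P^k_z(Uc)$, with $U\in GL_n(\mathbb Q+i\mathbb Q)$, and rescale each at every $z$ so that $N_z[I]=1$. Rational bases are dense among all $n$-tuples, and $\|A_X\|$ is continuous in $X$. So (1) gives the assertion. ∎

By (b), $\beta$ is measurable. It is bounded because $\max|A_{ij}|\le\beta_z(A)\le\sum|A_{ij}|$.

### The easy inequality

Let $X=(\mathbb C^n,N_0)\in\mathcal B(0)$. Suppose that $\beta_0(T)<1$ and $\|x\|_{\ell^n_{p(0)}(X)}<1$. Choose a Smirnov function $F$ with $F(0)=T$ and $\beta_z(F(z))\le1$ a.e.

By Fact B there is a Smirnov function $f$ with $f(0)=x$ whose boundary values have norm at most $1$ in $\ell^n_{p(z)}(\mathbb C^n,N_z)$. The function $(F(z)\otimes\mathrm{id})f(z)$ obeys the same bound. Fact B now gives $\|T_Xx\|\le1$. Thus $\|T_X\|\le\beta_0(T)$.

### The main inequality

Let $N$ be a test family and $X=(\mathbb C^n,N_0)$. The constant function $I$ shows that $N_0[I]\le1$. Hence $N_0[T]\le\|T_X\|$ by (1). It therefore suffices to prove
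$$\beta_0(T)\le\sup\{N_0[T]: N\text{ a test family}\}. \tag{2}$$

Assume that $N_0[T]<1$ for every test family $N$. We must show that $\beta_0(T)\le1$. By Fact B,
$$\text{each test family }N\text{ admits }F\in H^\infty(M_n)\text{ with }F(0)=T\text{ and }N_z[F(z)]\le1\text{ a.e.} \tag{3}$$
We will find one $F$ that serves all $N$, up to a small loss.

Fix a test family $R$ and $0<\varepsilon<1$. The set
$$K=\{F\in H^2(M_n): F(0)=T,\ \ R_z[F(z)]\le1/\varepsilon\text{ a.e.}\}$$
is nonempty by (3). It is closed, bounded and convex in a Hilbert space, so it is weakly compact. For each test family $N$,
$$\phi_N(F)=\int N_z[F(z)]\,dm$$
is convex and continuous on $H^2(M_n)$, hence weakly lower semicontinuous.

Consider a convex combination $\sum_l\lambda_l\phi_{N^l}$. Apply Lemma 2(a) to $R$ and the $N^l$, with weights $\varepsilon$ and $(1-\varepsilon)\lambda_l$, and then apply (3). We obtain $F$ with $F(0)=T$ and
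$$\varepsilon R_z[F(z)]+(1-\varepsilon)\sum_l\lambda_lN^l_z[F(z)]\le1\quad\text{a.e.}$$
This $F$ belongs to $K$ and satisfies $\sum_l\lambda_l\phi_{N^l}(F)\le1/(1-\varepsilon)$. By Fact C, there is a single $F\in K$ with
$$\int N_z[F(z)]\,dm\le\frac1{1-\varepsilon}\quad\text{for every test family }N. \tag{4}$$

Take the sequence of Lemma 2(b) and fix $r$. At each $z$, choose the first of $N^1_z,\dots,N^r_z$ that maximizes $N_z^l[F(z)]$. This defines a test family, so (4) bounds $\int\max_{l\le r}N^l_z[F(z)]\,dm$. Let $r\to\infty$. Monotone convergence and Fact A give
$$\beta_0(T)\le\int\beta_z(F(z))\,dm\le\frac1{1-\varepsilon}.$$
Letting $\varepsilon\to0$ proves (2) and Theorem 1. ∎

## 4. Couples and regular operators

Fix $0<\theta<1$ and the arc $J=\{e^{2\pi it}:0<t<\theta\}$.

Take $p=p_1$ on $J$ and $p=p_0$ elsewhere. Let $\mathcal B(z)$ consist of the $n$-dimensional subquotients of $L_{p(z)}$-spaces, or only of their $n$-dimensional subspaces. Then $\beta_z$ is the norm of $B(\ell^n_{p(z)})$. So Theorem 1 describes $(B(\ell_{p_0}^n),B(\ell_{p_1}^n))_\theta$ for all $1\le p_0,p_1\le\infty$.

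Following [10], call a finite-dimensional space $(V,N_0)$ *$\theta$-Euclidean* if $N_z$ is Hilbertian on a set of measure $\theta$. Call an ultraproduct of such spaces *$\theta$-Hilbertian*. Add the word *arcwise* when the set is $J$.

For operators between $L_2$-spaces, the regular norm is $\|T\|_r=\sup_X\|T_X\|$, the supremum being over all Banach spaces. For a matrix it equals $\|(|T_{ij}|)\|$. Write $B_r\subset B$ for the regular and the bounded operators.

**Corollary 3** ([10, Theorem 6.4 and Corollary 6.6]).

(a) *For $T\in M_n$,*
$$\|T\|_{(B_r(\ell_2^n),B(\ell_2^n))_\theta}=\sup\{\|T_X\|:X\text{ is }\theta\text{-Hilbertian}\}.$$
*It suffices to use $n$-dimensional arcwise $\theta$-Euclidean spaces. Their boundary spaces off $J$ can all be taken isometric to $\ell_1^n$, or all isometric to $\ell_\infty^n$.*

(b) *For $T:L_2(\mu)\to L_2(\mu')$, the same supremum is the norm of $T$ in Calderón's upper space $(B_r,B)^\theta$. It is finite if and only if $T_X$ is bounded for every arcwise $\theta$-Hilbertian $X$.*

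*Proof.* (a) Take $p\equiv2$. Let $\mathcal B(z)=\{\ell_2^n\}$ on a set of measure $\theta$, and let $\mathcal B(z)$ contain all $n$-dimensional spaces elsewhere. The left side is then $\beta_0(T)$, whichever set is chosen.

The proof of the easy inequality works for $\theta$-Euclidean $X$ of any dimension, and the inequality passes to ultraproducts. The reverse inequality is (2), with the set taken to be $J$.

Replacing $N_z(c)$ off $J$ by $\sum_j|c_j|N_z(e_j)$ turns a test family into a larger test family. So (2) gives the assertion about $\ell_1^n$. For $\ell_\infty^n$, apply that assertion to the transpose of $T$, which has the same interpolation norm, and replace $X$ by $X^*$. The dual family interpolates to the dual space [3]. This last clause is the only place where we use that theorem.

(b) This is the usual limiting argument. The norm of $T$ in $(B_r,B)^\theta$ is the infimum of the numbers $c$ for which $T=G'(\theta)$, with $G$ as follows. It is $B$-valued, continuous and $O(1+|w|)$ on the strip $0\le\operatorname{Re}w\le1$, and analytic inside. It is $c$-Lipschitz for $\|\cdot\|_r$ on the left edge and for $\|\cdot\|$ on the right edge. For finite-dimensional couples the upper and lower norms agree [1, Theorem 4.3.1].

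Let $T_a=P'_aTP_a$, where $P_a$ and $P_a'$ run through the averaging projections associated with finitely many disjoint sets of finite positive measure, directed by inclusion of ranges. These projections are contractive and tend strongly to the identity on every $L_2(X)$. Hence $\|T_X\|=\sup_a\|(T_a)_X\|$. In the bases of normalized indicators, $T_a$ is a matrix, which we pad with zeros to make it square. By (a) and interpolation of the map $T\mapsto T_a$,
$$\sup_X\|T_X\|=\sup_a\|T_a\|_\theta\le\|T\|_{(B_r,B)^\theta}.$$

Suppose the middle term is less than $1$. Choose $F_a$ continuous on the strip and analytic inside, with $F_a(\theta)=T_a$, with $\|F_a\|\le1$ everywhere, and with $\|F_a\|_r\le1$ on the left edge. Let $G(w)$ be the weak operator limit of $\int_0^wF_a$ along an ultrafilter refining the order. Both norms are lower semicontinuous in this topology, so $G$ is $1$-Lipschitz on the strip for $\|\cdot\|$ and on the left edge for $\|\cdot\|_r$. By Montel's theorem, $G$ is analytic and $G'(\theta)=T$. This proves the equality of norms.

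Finally, if the supremum is infinite, choose arcwise $\theta$-Euclidean spaces $X_k$ with $\|T_{X_k}\|\ge k$. By Fact B, the sums $X_1\oplus_2\dots\oplus_2X_k$ are arcwise $\theta$-Euclidean. A nontrivial ultraproduct $X$ of these sums contains every $X_k$, so $T_X$ is unbounded. ∎

## 5. Lafforgue's question

Let $\Delta_X(\varepsilon)$ be the supremum of $\|T_X\|$ over all $T:L_2(\mu)\to L_2(\mu')$ that have norm at most $\varepsilon$ and are contractive on $L_1$ and on $L_\infty$. Pisier proved that $\Delta_X$ decays like a power of $\varepsilon$ exactly when $X$ is isomorphic to a subquotient of a $\theta$-Hilbertian space for some $\theta>0$ [10, Corollary 6.7]. For the difficult direction he combines Theorem 1 with Hernandez's theorem [6]. Neither is needed.

**Theorem 4.** *Suppose that $\Delta_X(\varepsilon)=O(\varepsilon^\alpha)$ and $0<\theta<\alpha\le1$. Then:*

(i) *$X$ is isomorphic to a quotient of $(\ell_1(\Gamma),H)_\theta$ for some set $\Gamma$ and some Hilbert space $H\supset\ell_1(\Gamma)$;*

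(ii) *$X$ is isomorphic to a subquotient of an arcwise $\theta$-Hilbertian space.*

*Conversely, either condition implies $\Delta_X(\varepsilon)=O(\varepsilon^\theta)$, even without the word "arcwise".*

Conclusion (ii) is Pisier's. Conclusion (i), which involves no families, ultraproducts or subspaces, appears to be new. Step 1 below is a relative of [10, Lemma 9.1]. Steps 2 and 3 are in the spirit of Matter's factorizations through interpolation spaces [7]. They use the same comparison of the real and complex methods as Pisier's proof.

*Proof.* The operators in the definition of $\Delta_X$ have $\|T\|_r\le1$. The bound $\|T_Y\|\le\|T\|_r^{1-\theta}\|T\|^\theta$ holds for $Y=(\ell_1(\Gamma),H)_\theta$ by interpolation of vector-valued $L_2$-spaces, and for $\theta$-Hilbertian $Y$ by Corollary 3. It passes to subquotients, which proves the converse.

For the direct assertion, let $\Gamma$ be the unit ball of $X$ and let $V$ be the space of finitely supported functions on $\Gamma$. Put $Qc=\sum_xc(x)x$. Let $\mathcal H$ be the set of positive semidefinite Hermitian quadratic forms $g$ on $V$ with $g(e_x)\le1$ for all $x$. These satisfy $g(c)\le|c|_1^2$, so $\mathcal H$ is a compact convex set for pointwise convergence.

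*Step 1. For each $\varepsilon>0$ there is $g_\varepsilon\in\mathcal H$ such that*
$$|c|_1\le1\ \text{ and }\ \|Qc\|>\sqrt2\,\Delta_X(\varepsilon)\quad\Longrightarrow\quad g_\varepsilon(c)\ge\varepsilon^2. \tag{5}$$

Suppose not, and apply Fact C to the functions $g\mapsto-g(c)$. We get vectors $c_1,\dots,c_r$ satisfying the left side of (5), and a probability vector $\lambda$ with positive entries, such that $\sum_i\lambda_ig(c_i)<\varepsilon^2$ for all $g\in\mathcal H$.

Let $S$ be the union of the supports of the $c_i$. For $f\in\mathbb C^S$ put $(Tf)_i=\sum_{x\in S}c_i(x)f(x)$. Taking for $g$ a multiple of $c\mapsto\sum_l|\sum_{x\in S}c(x)f_l(x)|^2$ gives
$$\sum_l\|Tf_l\|^2_{L_2(\lambda)}\le\varepsilon^2\max_{x\in S}\sum_l|f_l(x)|^2$$
for all finite sequences $(f_l)$.

Now use Pietsch's argument: apply Fact C to the functions $\nu\mapsto\|Tf\|^2_{L_2(\lambda)}-\varepsilon^2\|f\|^2_{L_2(\nu)}$ on the probability measures on $S$. It gives one $\nu$ for which all these functions are nonpositive. Put
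$$\mu(x)=\nu(x)+\sum_i\lambda_i|c_i(x)|.$$
This measure has mass at most $2$. The operator $T:L_q(\mu)\to L_q(\lambda)$ is contractive for $q=1$ and $q=\infty$, and has norm at most $\varepsilon$ for $q=2$. Applying $T_X$ to the function $x\mapsto x$ yields $\sum_i\lambda_i\|Qc_i\|^2\le2\Delta_X(\varepsilon)^2$, a contradiction.

*Step 2. One Hilbert space.* Fix $\theta<\gamma<\alpha$ and put $\delta=\alpha/\gamma-1>0$. Below, $C$ denotes constants depending only on $X$ and these exponents. Define
$$h(c)^2=|c|_2^2+\sum_{k\ge1}4^{-k\delta}g_{2^{-k}}(c).$$
Since $|c|_2\le h(c)\le C|c|_1$, this extends to a Hilbertian norm on $\ell_1(\Gamma)$. Let $H$ be the completion.

If $c\in V$ has $|c|_1\le1$ and $h(c)<2^{-k\alpha/\gamma}$, then $g_{2^{-k}}(c)<4^{-k}$. So (5) gives $\|Qc\|\le C2^{-k\alpha}$. For $c\neq0$, use the largest such $k$, or the bound $\|Qc\|\le1$ if there is none. By homogeneity and density,
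$$\|Qc\|\le C|c|_1^{1-\gamma}h(c)^\gamma\qquad(c\in\ell_1(\Gamma)). \tag{6}$$

*Step 3. The quotient map.* Let $Y=(\ell_1(\Gamma),H)_\theta$, and let $c\in\ell_1(\Gamma)$ have $\|c\|_Y\le1$. The standard inclusion $Y\subset(\ell_1(\Gamma),H)_{\theta,\infty}$ [1, Theorem 4.7.1] provides decompositions
$$c=a_k+b_k,\qquad |a_k|_1\le C2^{k\theta},\qquad h(b_k)\le C2^{k(\theta-1)}\qquad(k\ge0).$$
Since $b_k=c-a_k$, inequality (6) gives $Qb_k\to0$ and $\|Q(b_k-b_{k+1})\|\le C2^{k(\theta-\gamma)}$. Therefore
$$\|Qc\|\le\|Qa_0\|+\sum_{k\ge0}\|Q(b_k-b_{k+1})\|\le C .$$
As $\ell_1(\Gamma)$ is dense in $Y$, the map $Q$ extends boundedly to $Y$. It is onto because $Qe_x=x$. This proves (i).

For finite $S\subset\Gamma$, the space $Y_S=(\ell_1(S),(\mathbb C^S,h))_\theta$ is arcwise $\theta$-Euclidean. It maps contractively into $Y$, and $\|e_x\|_{Y_S}\le C$ for $x\in S$. Along an ultrafilter refining inclusion, $Q$ induces a bounded map from the ultraproduct of the $Y_S$ to the ultrapower of $X$. This map sends the class of $(e_x)_S$ to $x$. The preimage of $X$ is thus a closed subspace that is mapped onto $X$, which proves (ii). ∎
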